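\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
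\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ab}{\bar{A}}

\begin{document}

\title{Ringel selfdual covers of symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10, 16S50. Secondary 16D50, 16E35.}
\keywords{Quasihereditary cover, Ringel dual, symmetric algebra}

\begin{abstract}
The ADR algebra is a quasihereditary cover of an arbitrary finite-dimensional algebra, but unlike a Schur algebra it is almost never Ringel selfdual. We construct Ringel selfdual quasihereditary covers for all commutative selfinjective algebras, all group algebras of finite $p$-groups and all symmetric algebras whose Cartan matrix has even diagonal, over an algebraically closed field. We also show that every symmetric algebra is the endomorphism algebra of a projective-injective module fixed by a Ringel selfduality.
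\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{quasihereditary cover} of a finite-dimensional algebra $A$ is a quasihereditary algebra of the form $\End_A(X)\op$, where $X$ is a generator of the category of $A$-modules (\cite{Ro}). Two basic examples come from Lie theory. The Schur algebra $S(n,r)$, $n\geq r$, is a cover of the group algebra of a symmetric group, and the principal block of category $\mathcal{O}$ is a cover of a coinvariant algebra (\cite{So1}). In both cases $A$ is symmetric and the cover is its own Ringel dual (\cite{Do,So2}).

By work of Auslander (\cite{Au}) and of Dlab and Ringel (\cite{DR}), every finite-dimensional algebra has a quasihereditary cover, its ADR algebra. Conde and Erdmann proposed to view this cover as a general counterpart of the Schur algebra, and computed its Ringel dual under a rigidity hypothesis (\cite{CE}). Coulembier removed the hypothesis (\cite{Co}), and Kalck and Karmazyn found a related formula for certain monomial algebras (\cite{KK}). However, the analogy with Schur algebras breaks down at Ringel selfduality: by \cite[Theorem C]{CE}, the ADR algebra of $A$ has this property only when $A$ is a selfinjective Nakayama algebra.

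\bigskip

This leaves open whether the obstacle lies in $A$ or in the choice of the cover. We show that, for large classes of symmetric algebras, it lies in the cover. All algebras in this paper are defined over an algebraically closed field $k$.

\begin{customthm}{A}[Main Theorem]
\label{thm:A}
Let $A$ be a finite-dimensional symmetric algebra satisfying one of the following conditions:
\begin{enumerate}
\item the diagonal entries of the Cartan matrix of $A$ are even;
\item $A$ is local and $A\cong A\op$.
\end{enumerate}
Then $A$ has a generator $X$ such that $\End_A(X)\op$ is quasihereditary and Ringel selfdual. The number of simple modules of this cover is the dimension of the basic algebra of $A$.
\end{customthm}

No grading and no condition on the Loewy structure is required. Condition (1) holds for the trivial extension of any finite-dimensional algebra, and for $A\otimes k[x]/(x^2)$ whenever $A$ is symmetric. Condition (2) holds for the group algebra of any finite $p$-group in characteristic $p$. It also holds for each block of a commutative selfinjective algebra. So every such algebra is related to a Ringel selfdual highest weight category by the double centraliser property which relates the coinvariant algebra to category $\mathcal{O}$.

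The hypotheses of Theorem \ref{thm:A} serve only to remove an obstruction modulo $2$, and we do not know whether they can be dropped. If one gives up the double centraliser property, then no hypothesis is needed.

\begin{customthm}{B}
\label{thm:B}
Let $A$ be a finite-dimensional symmetric algebra. There exist a finite-dimensional quasihereditary algebra $R$, a projective-injective module $Re$ with $eRe$ Morita equivalent to $A$, and a Ringel selfduality of $R$ which fixes $Re$.
\end{customthm}

The requirement that $Re$ be fixed excludes the trivial construction, in which one takes the product of a cover with its Ringel dual and swaps the factors.

Let us mention the closest earlier constructions. Dlab, Heath and Marko (\cite{DHM}) obtained quasihereditary covers of commutative local selfinjective algebras which possess a special system of local ideals. Pu\v{c}inskait\.{e} (\cite{Pu}) extended this to noncommutative algebras and studied the effect of Ringel duality on such systems. Mazorchuk and Miemietz (\cite{MM}) realised rigid symmetric algebras as idempotent subalgebras of symmetric quasihereditary algebras, which are infinite-dimensional. Miemietz and Turner (\cite{MT}) produced new Ringel selfdual algebras by gluing copies of a given one along a selfdual tilting bimodule. Our algebras are also obtained by gluing, but the pieces need not be selfdual, and the gluing is designed to produce a prescribed algebra $A$. For the problem of recognising Ringel selfdual algebras, see \cite{BCKK}.

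\bigskip

The paper is organised as follows. Section \ref{sec:background} collects facts about quasihereditary algebras, idempotents and gluing. Section \ref{sec:A} contains the construction and the proof of Theorem \ref{thm:A}. We cut $A$ into three layers along a maximal ideal of square zero, resolve the two outer layers, and glue the results along complexes of bimodules. Ringel duality then becomes linear duality for these complexes, and the central step is to find a selfdual choice (Theorem \ref{thm:selfdual}). Theorem \ref{thm:B} is deduced in Section \ref{sec:B}.

\section{Background}
\label{sec:background}

Algebras and modules are finite-dimensional unless they are differential graded (dg). Modules are left modules, and $D=\Hom_k(-,k)$. We say that a complex \emph{lies in degrees} $\geq a$, or $\leq b$, if its cohomology does. We put $\fib(f)=\cone(f)[-1]$. Cones are formed at the level of complexes, and tensor products of complexes are derived.

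\subsection{Quasihereditary algebras}
For a quasihereditary algebra $R$, we write $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$ for the simple, standard and costandard modules. We always refine the order on the weights to a total order. Let $\F(\Delta)$ and $\F(\nabla)$ be the categories of modules with a standard and a costandard filtration, respectively.

By \cite{Ri}, $\F(\nabla)$ is equivalent to the category of modules with a standard filtration over the Ringel dual of $R$. A \emph{Ringel selfduality} of $R$ is an equivalence of exact categories $\F(\Delta)\to\F(\nabla)$. If one exists, then $R$ and its Ringel dual are Morita equivalent as quasihereditary algebras.

We shall recognise quasihereditary algebras by a criterion of Bodzenta and Bondal (\cite{BB}; see also \cite{Kr}). We include a proof of the version needed here.

\begin{lem}
\label{lem:criterion}
Let $\T$ be the perfect derived category of a dg algebra with finite-dimensional total cohomology. Let $\Delta_1,\ldots,\Delta_m$ be a full exceptional sequence in $\T$, so that $\Hom^*(\Delta_a,\Delta_b)=0$ for $a>b$. Let $\nabla_1,\ldots,\nabla_m$ be objects with $\RHom(\Delta_a,\nabla_a)\cong k$ and $\RHom(\Delta_a,\nabla_b)=0$ for $a\neq b$. Suppose that
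\[
\Hom^{<0}(\Delta_a,\Delta_b)=0=\Hom^{<0}(\nabla_a,\nabla_b)
\]
for all $a,b$. Then there are a basic quasihereditary algebra $R$ and an equivalence $\T\simeq D^b(R)$ taking these objects to the standard and costandard modules.
\end{lem}
\begin{proof}
Every object $X$ is an iterated extension of shifts of the $\Delta_b$, in which $\Delta_b[i]$ occurs $\dim\Hom(X,\nabla_b[i])$ times. In particular, $\nabla_a$ is built from objects $\Delta_b[i]$ with $i\geq 0$.

Fix $a$, put $X_a=\Delta_a$, and for $b>a$ define
\[
X_b=\fib\Big(X_{b-1}\longrightarrow\bigoplus_{i>0}D\Hom(X_{b-1},\Delta_b[i])\otimes\Delta_b[i]\Big).
\]
The object $P_a=X_m$ satisfies $\Hom^{>0}(P_a,\Delta_b)=0$ for all $b$, and hence $\Hom^{>0}(P_a,\nabla_b)=0$. By construction it involves no negative shifts of the $\Delta_b$. Therefore $P_a$ is an extension of $\Delta_a$ by unshifted objects $\Delta_b$ with $b>a$.

It follows that $\RHom(P_a,\Delta_b)$ lies in degree $0$, and that $\bigoplus_aP_a$ is a tilting object. The associated equivalence takes the $\Delta_a$ to modules. The filtrations of the projective modules $P_a$ show that these are the standard modules of a quasihereditary structure. The costandard modules are determined by their morphisms from the standard modules, so they are the $\nabla_a$.
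\end{proof}

\subsection{Idempotents and covers}
Let $e$ be an idempotent in an algebra $C$. The functor $X\mapsto eX$ has adjoints
\[
j_!=Ce\otimes_{eCe}-,\qquad j_*=\Hom_{eCe}(eC,-)
\]
on the module categories. We use the same notation for right modules; the duality $D$ interchanges $j_!$ and $j_*$. Call $X$ \emph{torsion} if $eX=0$, and \emph{torsionfree} if it has no nonzero torsion submodule. For $C$-bimodules these terms refer to the functor $X\mapsto eXe$. The modules $j_*V$ are torsionfree, and the modules $j_!U$ have no nonzero torsion quotient.

We say that a complex $N$ is \emph{saturated} if it lies in degrees $0$ and $1$, with $H^0N\cong j_*eH^0N$ and $H^1N\cong j_!eH^1N$. If $N$ is saturated, then so is $DN[-1]$.

\begin{lem}
\label{lem:saturated}
For $eCe$-modules $U$ and $V$, the map
\[
\Ext^i_C(j_!U,j_*V)\longrightarrow\Ext^i_{eCe}(U,V)
\]
is bijective for $i\leq 2$. Every complex in $D^b(eCe)$ lying in degrees $0$ and $1$ has the form $eN$ with $N$ saturated. If $N$ and $\tilde N$ are saturated, then every isomorphism $eN\cong e\tilde N$ extends to an isomorphism $N\cong\tilde N$.
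\end{lem}
\begin{proof}
The module $j_*V$ has an injective copresentation in $\add D(eC)$. So $\Hom_C(T,j_*V)$ and $\Ext^1_C(T,j_*V)$ vanish for torsion modules $T$. The complex $Y=\fib(\mathbf{L}j_!U\to j_!U)$ lies in degrees $\leq -1$ and has torsion cohomology. Hence $\Hom(Y,j_*V[i])=0$ for $i\leq 2$. The first claim follows, because $\Hom(\mathbf{L}j_!U,j_*V[i])=\Ext^i_{eCe}(U,V)$.

A complex in degrees $0$ and $1$ is given by a class in $\Ext^2(H^1,H^0)$, which proves the second claim. For the third, there is an exact sequence
\begin{multline*}
0\to\Ext^1(H^1N,H^0\tilde N)\to\Hom(N,\tilde N)\\
\to\bigoplus_{i=0,1}\Hom(H^iN,H^i\tilde N)\to\Ext^2(H^1N,H^0\tilde N).
\end{multline*}
Since $j_!$ and $j_*$ are fully faithful, the five lemma shows that $\Hom(N,\tilde N)\to\Hom(eN,e\tilde N)$ is bijective.
\end{proof}

\begin{defi}
A pair $(C,e)$ is \emph{tight} if $C$ is quasihereditary, its standard modules are torsionfree, and its costandard modules have no nonzero torsion quotient.
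\end{defi}

For a tight pair, the two properties pass to all modules in $\F(\Delta)$ and in $\F(\nabla)$, respectively. In particular, the projective left and right modules are torsionfree. The next lemma is an instance of the known relation between the dominant dimension of an algebra and that of its characteristic tilting module (compare \cite{FK}).

\begin{lem}
\label{lem:cover}
If $(R,e)$ is tight and $Re\cong D(eR)$, then $R\cong\End_{eRe}(eR)\op$.
\end{lem}
\begin{proof}
By \cite{Ri}, the minimal left $\F(\nabla)$-approximation $\iota:R\to T$ is injective and has cokernel in $\F(\Delta)$. Choose a surjection $p:Q\to T$ with $Q\in\add Re$, and lift $\iota$ to a map $R\to Q$. As $Q$ is injective, this lift has the form $h\iota$. By minimality $ph$ is invertible, so $T\in\add Re$. The cokernel of $\iota$ is torsionfree, so it embeds in a module in $\add D(eR)$. Thus $R$ is the kernel of a map in $\add D(eR)$. The unit $X\to j_*eX$ is an isomorphism for $X=D(eR)$, and hence, by left exactness, for $X=R$.
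\end{proof}

\subsection{Gluing}
\label{subsec:gluing}
Let $B$ be an algebra and let $S$ be a finite, possibly empty, product of copies of $k$. A \emph{datum} over $(B,S)$ is a tuple $\dd=(N,N',M,\mu)$, where
\[
N\in D^b(B\otimes S\op),\qquad N'\in D^b(S\otimes B\op),\qquad M\in D^b(B\otimes B\op),
\]
and $\mu:N\otimes_SN'\to M$ is a morphism. Replacing $N$ and $N'$ by projective resolutions, we may assume that $\mu$ is a chain map. It then defines the multiplication of a dg algebra
\[
\Gamma=\begin{pmatrix}B&N&M\\0&S&N'\\0&0&B\end{pmatrix}.
\]
Put $\T(\dd)=\per\Gamma$. Let $f_1,f_2,f_3$ be the diagonal idempotents and let $G_a=\Gamma f_a$. These objects generate $\T(\dd)$, they carry right actions of $B$, $S$ and $B$, and $\RHom(G_a,G_b)=f_a\Gamma f_b$.

We use two standard facts about gluing (see \cite{KL}). An isomorphism of data induces an equivalence of the categories $\T(\dd)$ which respects the $G_a$ and their actions. Conversely, let $X_1,X_2,X_3$ be perfect dg modules with right actions of $B,S,B$. Suppose that these actions identify $\RHom(X_a,X_a)$ with $B,S,B$, and that $\RHom(X_a,X_b)=0$ for $a>b$. Then the complexes $\RHom(X_a,X_b)$, $a<b$, form a datum $\dd$ under composition, and the thick subcategory generated by the $X_a$ is equivalent to $\T(\dd)$.

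The objects
\[
K=\cone(G_2\otimes_SN'\to G_3),\qquad K'=\fib(G_1\to G_2\otimes_SDN),
\]
defined by evaluation and coevaluation, will be used repeatedly. They satisfy
\begin{equation}
\label{eq:K}
\begin{aligned}
\RHom(G_1,K)&=\cone\mu, & \RHom(G_2,K)&=0, & \RHom(G_3,K)&=B,\\
\RHom(K',G_3)&=\cone\mu, & \RHom(K',G_2)&=0, & \RHom(K',G_1)&=B.
\end{aligned}
\end{equation}

\section{Theorem \ref{thm:A}}
\label{sec:A}

Theorems \ref{thm:A} and \ref{thm:B} are trivial for semisimple algebras, and their conclusions are compatible with products and with Morita equivalence. So we assume from now on that $A$ is a basic symmetric algebra with no simple block. Fix a symmetrising form $t:A\to k$. For an ideal $I$, the orthogonal $I^\perp$ with respect to $t(xy)$ is both the left and the right annihilator of $I$.

\subsection{Motivation for Theorem \ref{thm:A}}
A heredity chain of a cover induces a chain of ideals of $A$, and Ringel duality reverses the order of the weights. This suggests starting from a chain of ideals which is reversed by $I\mapsto I^\perp$.

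Let $I$ be an ideal which is maximal subject to $I^2=0$. Put
\[
\Ab=A/I^\perp,\qquad W=I^\perp/I.
\]
Then $I\cong D\Ab$ as bimodules. By maximality $\Soc A\subseteq I$, and so $I^\perp\subseteq\Rad A$. Let $e_1,\ldots,e_n$ be a complete set of primitive orthogonal idempotents of $A$, and let $\Omega$ be the set of those $i$ for which $\dim e_iAe_i$ is odd.

\begin{lem}
\label{lem:middle}
The bimodule $W$ is a direct sum of one-dimensional bimodules $W_i=e_iW_ie_i$, one for each $i\in\Omega$.
\end{lem}
\begin{proof}
The form $t(xy)$ induces a nondegenerate form on $W$, which has no nonzero isotropic subbimodule. Hence every subbimodule is nondegenerate and is complemented by its orthogonal. So $W$ is semisimple and its simple summands are selfdual, that is, of the stated form. Two isomorphic summands would span a plane containing an isotropic line, so there are no repetitions. Finally, $\dim e_iAe_i=2\dim e_i\Ab e_i+\dim e_iWe_i$.
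\end{proof}

Thus $A$ has three layers $\Ab$, $W$ and $D\Ab$, and it acts on $W$ through its quotient $S_0=k^{\Omega}$. We shall choose a quasihereditary algebra $C$ with $eCe=\Ab$. The lowest weights of our cover will come from $C$, the middle ones from $S_0$, and the highest ones from the Ringel dual of $C$. This arrangement is symmetric under Ringel duality. The difficulty is to glue the three parts so that the gluing is also symmetric, while the result is a cover of $A$.

\subsection{Towards the proof of Theorem \ref{thm:A}}

\subsubsection{The datum of a symmetric algebra}
We first encode $A$ by a datum over $(\Ab,S_0)$. For such data we write $H_a$ in place of $G_a$.

\begin{defi}
A datum $\dd_0$ over $(\Ab,S_0)$ \emph{realises} $A$ if there are an object $\bA\in\T(\dd_0)$ and a functor $\pi:\T(\dd_0)\to D^b(A)$, given by a dg bimodule, such that:
\begin{enumerate}
\item[(R1)] there are triangles $H_3\to\bA'\to H_2$ and $\bA'\to\bA\to H_1$;
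\item[(R2)] $\pi\bA\cong A$, and $\pi H_1\cong\Ab$, $\pi H_2\cong W$, $\pi H_3\cong I$ as bimodules;
\item[(R3)] $\pi$ is bijective on $\Hom^*(\bA,X)$ and on $\Hom^*(X,\bA)$ for every $X$.
\end{enumerate}
\end{defi}

In this situation $\End(\bA)\op\cong A$. By comparing annihilators and dimensions, we see that $\pi$ takes the filtration in (R1) to $I\subseteq I^\perp\subseteq A$. The resulting identifications of the $\pi H_a$ with $\Ab$, $W$ and $I$ differ from those in (R2) only by right multiplication with units.

\begin{prop}
\label{prop:corner}
There is a datum $\dd_0=(N_0,N_0',M_0,\mu_0)$ realising $A$, and it is unique up to isomorphism. The complexes $N_0$ and $N_0'$ lie in degrees $0$ and $1$, and $H^0N_0\cong W\cong H^1N_0$ as left modules. Moreover, $M_0$ lies in degrees $\geq 0$ and $\cone\mu_0$ lies in degrees $\leq 1$.
\end{prop}
\begin{proof}
Consider the complexes of bimodules
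\[
N_\infty=\RHom_A(\Ab,W),\qquad N'_\infty=\RHom_A(W,I),\qquad M_\infty=\RHom_A(\Ab,I).
\]
Since $I^\perp\subseteq\Rad A$ and $\Soc A\subseteq I$, we have
\[
H^1N_\infty=\Hom_A(I^\perp,W),\qquad H^1N'_\infty=\Hom_A(W,A/I).
\]
Each of these contains $\Hom_A(W,W)$ as a subbimodule. Call the two subbimodules $U$ and $U'$. Up to sign, the identity of $W$ corresponds to the extension $A/I$ in the first case and to $I^\perp$ in the second.

A functor $\pi$ as in (R2) induces maps $N_0\to N_\infty$, $N'_0\to N'_\infty$ and $M_0\to M_\infty$, compatible with composition. We consider the following conditions on these maps.
\begin{enumerate}
\item[(a)] The complexes $N_0$ and $N_0'$ lie in degrees $0$ and $1$. The first two maps are bijective on $H^0$, and they identify $H^1N_0$ with $U$ and $H^1N'_0$ with $U'$.
\item[(b)] The complex $\cone\mu_0$ lies in degrees $\leq 1$, and $\cone(M_0\to M_\infty)$ lies in degrees $\geq 2$.
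\end{enumerate}
Condition (a) determines $N_0\to N_\infty$ and $N'_0\to N'_\infty$ up to isomorphism, by truncation. Put $P_0=N_0\otimes_{S_0}N_0'$. By the octahedral axiom, (b) says that
\[
\cone\mu_0\cong\tau_{\leq 1}\cone(P_0\to M_\infty),
\]
compatibly with the maps to $P_0[1]$. This determines $(M_0,\mu_0)$. So there is exactly one isomorphism class of data satisfying (a) and (b), and it has the properties listed in the proposition.

This datum does come with a functor $\pi$. Indeed, compute $N_\infty$, $N'_\infty$ and $M_\infty$ using projective bimodule resolutions $p_1,p_2,p_3$ of $\Ab,W,I$, and choose the factorisation $P_0\to M_0\to M_\infty$ at the level of complexes. Then the triangular dg algebra of $\dd_0$ acts on $p_1\oplus p_2\oplus p_3$ from the right.

It remains to compare (a) and (b) with (R1)--(R3). Write
\[
E(X,Y)=\cone\big(\RHom(X,Y)\to\RHom_A(\pi X,\pi Y)\big).
\]
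The complexes $E(H_1,H_1)$ and $E(H_3,H_3)$ lie in degrees $\geq 1$. If (a) holds, then so do $E(H_1,H_2)$ and $E(H_2,H_3)$. In that case $\pi K$ lies in degrees $\leq 0$ and $\pi K'$ lies in degrees $\geq 0$.

\emph{Step 1: a datum realising $A$ satisfies (a) and (b).}
By (R1) and (R3) there is a triangle $N_0\to W\to S_0$. It maps to the triangle $N_\infty\to W\to\RHom_A(I^\perp,W)$, and the map $S_0\to\Hom_A(I^\perp,W)$ is injective with image $U$. This gives (a) for $N_0$; multiplication by units does not change $U$. The argument for $N'_0$ is the same, using $\RHom(H_2,\bA)$.

By (R3), we have $E(H_1,H_3)\cong E(\bA',H_3)[-1]$, which lies in degrees $\geq 2$. By \eqref{eq:K} and (R3), there is a triangle $\cone\mu_0\to\pi K\to\Ab$. So $\cone\mu_0$ lies in degrees $\leq 1$, and (b) holds.

\emph{Step 2: the datum satisfying (a) and (b) realises $A$.}
By (a), the class of $A/I$ lifts to $\Hom(H_1,H_2[1])$. We get a triangle $H_2\to\bA''\to H_1$ with $\pi\bA''=A/I$. The obstruction to lifting the class of $A$ from $\Ext^1_A(A/I,I)$ to $\Hom(\bA'',H_3[1])$ lies in $H^1E(\bA'',H_3)$. By (b), this group embeds in $H^1E(H_2,H_3)$. There the obstruction vanishes, because the class of $I^\perp$ lies in $U'$. We obtain an object $\bA$ satisfying (R1) and (R2).

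Clearly $E(\bA,H_1)=0$. In the triangle $N_0\to\RHom(\bA,H_2)\to S_0$, the connecting map $S_0\to H^1N_0=U$ is bijective. Hence $E(\bA,H_2)=0$, and consequently $E(\bA,H_3)\cong E(\bA,K)$. The left hand side lies in degrees $\geq 1$, as all the $E(H_a,H_3)$ do. By \eqref{eq:K} and (b), $\RHom(\bA,K)$ lies in degrees $\leq 1$, so the right hand side lies in degrees $\leq 0$. Therefore both sides vanish.

Since $\RHom_A(-,A)\cong D$, we find in the same way that $E(H_3,\bA)=0=E(H_2,\bA)$. Then $E(H_1,\bA)\cong E(K',\bA)$ lies both in degrees $\geq 1$ and in degrees $\leq 0$. This proves (R3).
\end{proof}

\subsubsection{Admissible data}
Fix a tight pair $(C,e)$ with $eCe=\Ab$. We shall see in Proposition \ref{prop:tight} that one exists. Let $S=S_0\times S_1$, where $S_1$ is a further product of copies of $k$, and denote the idempotent $(1,0)$ of $S$ also by $e$. The factor $S_1$ is needed only for Theorem \ref{thm:B}.

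For complexes of left modules, right modules or bimodules over $C$, we define two classes:
\begin{itemize}
\item $\X$ consists of the complexes in degrees $\geq 0$ whose $H^0$ is torsionfree;
\item $\Y$ consists of the complexes in degrees $\leq 1$ whose $H^1$ has no nonzero torsion quotient.
\end{itemize}
Both classes are closed under extensions and contain the saturated complexes. If a complex of bimodules $M$ belongs to one of them, then so do the complex of right modules $eM$ and the complex of left modules $Me$. If $M\in\X$, then $M$ also belongs to $\X$ as a complex of left or of right modules. These assertions follow by considering the subbimodule generated by a one-sided submodule.

\begin{defi}
A datum $\dd=(N,N',M,\mu)$ over $(C,S)$ is \emph{admissible} if:
\begin{enumerate}
\item[(D1)] the datum $e\dd e=(eNe,eN'e,eMe,e\mu e)$ realises $A$;
\item[(D2)] $Ne$ and $eN'$ are saturated, while $N(1-e)$ and $(1-e)N'$ lie in degrees $0$ and $1$ and have torsion cohomology;
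\item[(D3)] $M\in\X$ and $\cone\mu\in\Y$.
\end{enumerate}
\end{defi}

Let $\dd$ be admissible. We identify $\T(e\dd e)$ with the thick subcategory of $\T(\dd)$ generated by the objects $H_a=G_ae$. In particular, $\bA$ is an object of $\T(\dd)$.

\begin{lem}
\label{lem:A}
There are isomorphisms of complexes of $C$-modules
\begin{align*}
\RHom(\bA,G_1)&\cong eC, & \RHom(\bA,G_3)&\cong D(Ce),\\
\RHom(G_1,\bA)&\cong D(eC), & \RHom(G_3,\bA)&\cong Ce.
\end{align*}
Moreover, $\RHom(\bA,G_2)\cong W$ and $\RHom(G_2,\bA)\cong DW$. Composition followed by $t$ induces an isomorphism $\RHom(X,\bA)\cong D\RHom(\bA,X)$ for every $X\in\T(\dd)$.
\end{lem}
\begin{proof}
By (D2), there are no morphisms of any degree between $G_2(1-e)$ and the $H_a$, in either direction. So the claims about $G_2$ follow from (D1). The formulas for $\RHom(\bA,G_1)$ and $\RHom(G_3,\bA)$ follow from (R1).

Let $\Theta=\RHom(\bA,G_3)$. By (R1), $\Theta$ is an iterated extension of $eM$, $eN'$ and $eC$, so $\Theta\in\X$. There is also a triangle
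\[
W\otimes_{S_0}eN'\longrightarrow\Theta\longrightarrow\RHom(\bA,K),
\]
whose last term is built from $e\cone\mu$ and $eC$ by \eqref{eq:K}. So $\Theta\in\Y$. By (D1) we have $\Theta e\cong D\Ab$. Hence $H^1\Theta$ is torsion, and therefore zero. Thus $\Theta$ is a torsionfree module, and it embeds in $j_*D\Ab=D(Ce)$ with torsion cokernel. This cokernel vanishes, since $Ce$ is torsionfree. The formula for $\RHom(G_1,\bA)$ is proved symmetrically, using $K'$.

The natural map $\RHom(X,\bA)\to D\RHom(\bA,X)$ is an isomorphism for $X=H_a$, by (R3) and because $A$ is symmetric. Hence it is one for $X=G_2$. For $X=G_1$ and $X=G_3$ it is an endomorphism of $j_*D\Ab$ and of $j_!\Ab$, respectively, which becomes invertible after applying $e$. So it is invertible. The $G_a$ generate $\T(\dd)$, and the last claim follows.
\end{proof}

We now describe the operation on data which corresponds to Ringel duality. It is a three-term form of the reflection of triangular matrix algebras in \cite{La}, and is in line with the description of Ringel duality as Koszul duality in \cite{BK}.

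Let $\kappa_a$ denote inflation along $\Gamma\to f_a\Gamma f_a$. Since $C$ has finite global dimension, $\T(\dd)$ contains all dg modules with finite-dimensional total cohomology. It is generated by
\[
G_1^\sharp=\kappa_3C,\qquad G_2^\sharp=\kappa_2S,\qquad G_3^\sharp=\kappa_1DC.
\]

\begin{lem}
\label{lem:dual}
The objects $G_a^\sharp$ define a datum $\dd^\sharp$ over $(C,S)$, so that $\T(\dd^\sharp)\simeq\T(\dd)$. It is given by
\[
N^\sharp=DN'[-1],\qquad N'^{\sharp}=DN[-1],\qquad M^\sharp=D(\cone\mu)[-1],
\]
with $\mu^\sharp$ dual to the connecting map $\cone\mu\to(N\otimes_SN')[1]$. The datum $\dd^\sharp$ is admissible, with the same object $\bA$.
\end{lem}
\begin{proof}
We have
\begin{equation}
\label{eq:orth}
\RHom(G_a\otimes X,\kappa_bY)=
\begin{cases}\RHom(X,Y)&\text{if }a=b,\\0&\text{otherwise,}\end{cases}
\end{equation}
and, by \eqref{eq:K},
\begin{gather*}
\kappa_1C=G_1,\qquad \kappa_2S\cong\cone(G_1\otimes_CN\to G_2),\\
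\kappa_3C\cong\cone(G_1\otimes_C\cone\mu\to K).
\end{gather*}
These formulas show that the $G^\sharp_a$ satisfy the conditions in Subsection \ref{subsec:gluing}, and they give the three complexes. The universal map $\kappa_3C\to\kappa_2(N'[1])$ is given on the terms involving $G_1$ by the connecting map of $\cone\mu$. This identifies $\mu^\sharp$ up to a sign, which does not affect the isomorphism class of the datum.

In particular, $\cone\mu^\sharp\cong DM[-1]$. The functor $D(-)[-1]$ preserves saturated complexes and interchanges $\X$ and $\Y$. So $\dd^\sharp$ satisfies (D2) and (D3).

To check (D1), take $\pi=\RHom(\bA,-)$. This is a functor to $D^b(A)$, because $\RHom(\bA,\bA)$ lies in degree $0$. The dg module $\bA$ has the filtration $f_1\bA\subseteq(f_1+f_2)\bA\subseteq\bA$, and $f_a\bA=\RHom(G_a,\bA)$. By Lemma \ref{lem:A}, its factors are
\[
\kappa_1D(eC)=H_3^\sharp,\qquad\kappa_2S_0=H_2^\sharp,\qquad\kappa_3(Ce)=H_1^\sharp.
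\]
This is (R1). By \eqref{eq:orth}, the objects $\pi H_1^\sharp$, $\pi H_2^\sharp$ and $\pi H_3^\sharp$ are $\Ab$, $S_0$ and $D\Ab$. The algebra $A=\End(\bA)\op$ acts on them through its homomorphisms to the algebras $\End(H_a)\op$. The filtration of $\bA$ by the $H_a$ corresponds to $I\subseteq I^\perp\subseteq A$, so these homomorphisms are the quotient maps, up to inner automorphisms. This gives (R2). The first half of (R3) holds by the definition of $\pi$, and the second half follows from the last assertion of Lemma \ref{lem:A}.
\end{proof}

\begin{prop}
\label{prop:qh}
Let $\dd$ be admissible, and let $m$ be the number of simple $C$-modules. There is an equivalence $\T(\dd)\simeq D^b(R)$, where $R$ is a basic quasihereditary algebra with $2m+\dim S$ simple modules, such that the following hold:
\begin{enumerate}
\item $\bA$ corresponds to a module $Re\cong D(eR)$ with $eRe\cong A$;
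\item if $S_1=0$, then $R\cong\End_A(eR)\op$;
\item if $\dd\cong\dd^\sharp$, then $R$ has a Ringel selfduality which fixes $Re$ up to isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu=DC\otimes_C-$ be the Serre functor of $D^b(C)$. Consider the sequence of objects
\begin{equation}
\label{eq:standard}
G_1\otimes_C\Delta(\lambda),\qquad G_2\otimes_SV,\qquad G_3\otimes_C\nu^{-1}\nabla(\lambda).
\end{equation}
Here $V$ runs through the simple $S$-modules, and $\lambda$ runs through the weights of $C$, increasingly in the first group and decreasingly in the third. This is a full exceptional sequence. By \eqref{eq:orth} and Serre duality, the dual objects are
\begin{equation}
\label{eq:costandard}
\kappa_1\nabla(\lambda),\qquad\kappa_2V,\qquad\kappa_3\Delta(\lambda).
\end{equation}
Observe that \eqref{eq:costandard} is precisely the collection \eqref{eq:standard} for the datum $\dd^\sharp$.

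For $Z$ in the three groups of \eqref{eq:standard}, the complex $\RHom(G_1,Z)$ is, respectively,
\begin{equation}
\label{eq:left}
\Delta(\lambda),\qquad N\otimes_SV,\qquad\RHom_{C\op}(D\nabla(\lambda),M),
\end{equation}
and the complex $\RHom(Z,G_3)$ is
\begin{equation}
\label{eq:right}
\RHom_C(\Delta(\lambda),M),\qquad\Hom_S(V,N'),\qquad D\nabla(\lambda).
\end{equation}
All six lie in degrees $\geq 0$. So there are no morphisms of negative degree within \eqref{eq:standard}. By Lemma \ref{lem:dual}, the same is true for \eqref{eq:costandard}. Lemma \ref{lem:criterion} now yields $R$, with standard modules \eqref{eq:standard} and costandard modules \eqref{eq:costandard}.

The objects $H_1$, $H_2$ and $H_3=G_3\otimes_C\nu^{-1}D(eC)$ lie in $\F(\Delta)$. Hence so does $\bA$, the map $\bA\to H_1$ is surjective, and the map $H_3\to\bA$ is injective. By Lemma \ref{lem:A}, the complex $\RHom(\bA,Z)$ lies in degree $0$ for every standard module $Z$. Indeed, for $Z$ in the third group it equals $\RHom_{C\op}(D\nabla(\lambda),D(Ce))$. So $\bA$ is projective. As $A$ is basic, $\bA\cong Re$ for an idempotent $e$ of $R$. The last assertion of Lemma \ref{lem:A} gives $Re\cong D(eR)$. This proves (1).

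Suppose that $S_1=0$. Then the complexes \eqref{eq:left} and \eqref{eq:right} belong to $\X$. We claim that $\Hom(\bA,g)\neq 0$ for every nonzero map $g:Y\to Z$ of standard modules.

If $Y=G_1\otimes_C\Delta(\lambda)$, then $g$ corresponds to a nonzero map from $\Delta(\lambda)$ to the torsionfree module $\Hom(G_1,Z)$. This map is nonzero on $e\Delta(\lambda)$. So $\Hom(H_1,g)\neq 0$, and the claim follows because $\bA\to H_1$ is surjective. If $Z$ is in the third group, then $g$ corresponds to a nonzero map from $D\nabla(\lambda)$ to the torsionfree right module $\Hom(Y,G_3)$. So $\Hom(g,H_3)\neq 0$. Hence $\Hom(g,\bA)\neq 0$, and the claim follows from Lemma \ref{lem:A}. In the only remaining case, $Y=Z$ is a summand of $H_2$ and $g$ is a nonzero scalar, so the claim is clear.

A simple submodule of a standard module is the image of a map between standard modules. By the claim, it is not torsion. The claim for $\dd^\sharp$ shows in the same way that no simple quotient of a costandard module is torsion. So $(R,e)$ is tight, and (2) follows from Lemma \ref{lem:cover}.

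Finally, an isomorphism $\dd\cong\dd^\sharp$ gives an autoequivalence $\Phi$ of $D^b(R)$ taking \eqref{eq:standard} onto \eqref{eq:costandard}. It restricts to a Ringel selfduality. The module $\Phi\bA$ is Ext-injective in $\F(\nabla)$, hence injective. Both $\Phi\bA$ and $\bA$ are filtered by $H_1^\sharp$, $H_2^\sharp$ and $H_3^\sharp$, so they have the same class in the Grothendieck group. As $R$ has finite global dimension, they are isomorphic.
\end{proof}

\subsubsection{Selfdual data}
It remains to find an admissible datum with $\dd\cong\dd^\sharp$. The method is modelled on the extension of selfdual complexes of sheaves across a stratum by means of Lagrangian subobjects (\cite{Ba}, building on \cite{BBD}). The Lagrangian is supplied by the following form of Witt reduction. We say that a bimodule $F$ is \emph{even} if every simple bimodule $L(\lambda)\otimes DL(\lambda)$ has even multiplicity in $F$.

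\begin{lem}
\label{lem:witt}
Let $F$ be an even $C$-bimodule and let $\varphi:F\to DF$ be an isomorphism of bimodules. There is a subbimodule $F'$ such that $\varphi(F')$ is the annihilator of $F'$.
\end{lem}
\begin{proof}
Put $\langle x,y\rangle=\varphi(x)(y)$, and define $\alpha$ by $\langle x,y\rangle=\langle y,\alpha x\rangle$. Then $\alpha$ is an isometry and a bimodule automorphism. The left and right orthogonals of an $\alpha$-stable subbimodule coincide, and form an $\alpha$-stable subbimodule.

Let $F'$ be a maximal $\alpha$-stable isotropic subbimodule, and put $\bar F=F'^\perp/F'$. Every $\alpha$-stable subbimodule of $\bar F$ is nondegenerate. Applying this to the socle, we see that $\bar F$ is semisimple. Applying it to the isotypic components, we see that each of them is selfdual, and so has the form $\End_k(L(\lambda))\otimes V$. On such a component the form is the product of the trace form with a form on $V$, and $\alpha$ acts on $V$.

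An eigenvector $v\in V$ of $\alpha$ has $\langle v,v\rangle\neq 0$, so its eigenvalue is $1$. If $\dim V\geq 2$, then $v^\perp$ contains another eigenvector. The plane spanned by the two is fixed pointwise and contains an isotropic line, which is impossible. So $\dim V\leq 1$. On the other hand, $F/F'^\perp\cong DF'$, so $\bar F$ is even. Hence $\bar F=0$.
\end{proof}

Regard $W$ as a left $\Ab$-module. We call a weight $\lambda$ of $C$ \emph{odd} if
\[
[j_*W:L(\lambda)]\not\equiv[j_!W:L(\lambda)]\pmod 2.
\]
If $\lambda$ is odd, then $L(\lambda)$ is torsion, because $ej_*W\cong ej_!W$.

\begin{thm}
\label{thm:selfdual}
Let $S_1$ have one factor $k$ for each odd weight of $C$. Then there is an admissible datum $\dd$ over $(C,S_0\times S_1)$ with $\dd\cong\dd^\sharp$.
\end{thm}
\begin{proof}
Let $\dd_0$ be as in Proposition \ref{prop:corner}. Define $N$ and $N'$ as follows. The summands $Ne$ and $eN'$ are the saturated extensions of $N_0$ and $N_0'$ given by Lemma \ref{lem:saturated}. The summand of $N$ belonging to an odd weight $\lambda$ is $L(\lambda)$, and that of $N'$ is $DL(\lambda)[-1]$. Then (D2) holds. Put $P=N\otimes_SN'$, so that $ePe\cong N_0\otimes_{S_0}N_0'$.

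\emph{Step 1: a family of admissible data.}
In this proof $\mathbf{L}j_!$ and $\mathbf{R}j_*$ are the derived adjoints of the functor $X\mapsto eXe$ on bimodules. Using the maps given by adjunction, define complexes $Z_0\subseteq Z_1\subseteq Z$ by
\[
Z_0=\mathbf{R}j_*M_0,\qquad Z_1=\cone(P\to Z_0),\qquad Z=\cone(\mathbf{L}j_!\cone\mu_0\to Z_1).
\]
The factors of this filtration are
\begin{equation}
\label{eq:factors}
\mathbf{R}j_*M_0,\qquad P[1],\qquad(\mathbf{L}j_!\cone\mu_0)[1].
\end{equation}
The cohomology of $Z$ is torsion, and it is finite-dimensional in each degree. Put $F=H^0Z$.

Let $F'$ be a subbimodule of $F$. Let $Z'\subseteq Z$ be the subcomplex which agrees with $Z$ in negative degrees, consists in degree $0$ of the cycles with class in $F'$, and vanishes in positive degrees. Define
\[
M=\fib(Z'\to Z/Z_0)\cong\fib(Z_0\to Z/Z'),
\]
and let $\mu$ be the composite $P=(Z_1/Z_0)[-1]\to(Z/Z_0)[-1]\to M$. Then
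\begin{equation}
\label{eq:cone}
\cone\mu\cong\fib(Z'\to Z/Z_1)\cong\fib(Z_1\to Z/Z'),
\end{equation}
and the connecting map is induced by the projection $Z_1\to Z_1/Z_0$, up to sign.

There are triangles
\[
(Z/Z')[-1]\to M\to\mathbf{R}j_*M_0,\qquad\mathbf{L}j_!\cone\mu_0\to\cone\mu\to Z'.
\]
The first shows that $M$ lies in degrees $\geq 0$ and that $H^0M$ embeds in $j_*H^0M_0$. The second shows that $\cone\mu$ lies in degrees $\leq 1$ and that $H^1\cone\mu$ is a quotient of $j_!H^1\cone\mu_0$. So (D3) holds. Since $P$ is bounded, so is $M$. As $eZe$ and $eZ'e$ are acyclic, $(eMe,e\mu e)\cong(M_0,\mu_0)$. We have obtained an admissible datum $\dd(F')=(N,N',M,\mu)$.

\emph{Step 2: duality.}
By Lemma \ref{lem:dual}, the datum $\dd(0)^\sharp$ is admissible. So the datum
\[
\dd_0^\sharp:=e\dd(0)^\sharp e=\big(DN'_0[-1],\,DN_0[-1],\,D(\cone\mu_0)[-1],\,\mu_0^\sharp\big)
\]
realises $A$. By the uniqueness in Proposition \ref{prop:corner}, there is an isomorphism $\dd_0\cong\dd_0^\sharp$. By Lemma \ref{lem:saturated} and the choice of the summands at the odd weights, its first two components extend to isomorphisms
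\begin{equation}
\label{eq:N}
N\cong DN'[-1],\qquad N'\cong DN[-1].
\end{equation}
We obtain an isomorphism of pairs $(P,\mu_0)\cong(DP[-2],\mu_0^\sharp)$.

The filtered complex $Z$ depends only on the pair $(P,\mu_0)$. It is the total complex of
\[
\mathbf{L}j_!(\cone\mu_0)[-1]\longrightarrow P\longrightarrow\mathbf{R}j_*M_0,
\]
where the null-homotopy of the composite is adjoint to the canonical one for $(\cone\mu_0)[-1]\to ePe\to M_0$. The duality $D$ interchanges $\mathbf{L}j_!$ and $\mathbf{R}j_*$. So the filtered complex attached to $(DP[-2],\mu_0^\sharp)$ is $DZ$, with the filtration
\[
D(Z/Z_1)\subseteq D(Z/Z_0)\subseteq DZ.
\]
Hence $Z$ and $DZ$ are quasi-isomorphic as filtered complexes, compatibly with \eqref{eq:N} on the middle factor of \eqref{eq:factors}. On $H^0$ this gives an isomorphism $\varphi:F\to DF$.

By \eqref{eq:cone}, the datum $\dd(F')^\sharp$ has
\[
M^\sharp\cong\fib\big(D(Z/Z')\to DZ_1\big),
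\]
with $\mu^\sharp$ induced by the inclusion $D(Z_1/Z_0)\to DZ_1$. This is the construction of Step 1, applied to the filtered complex $DZ$ and its subcomplex $D(Z/Z')$. That subcomplex is the truncation of $DZ$ belonging to the annihilator of $F'$ in $DF$. Therefore
\begin{equation}
\label{eq:perp}
\dd(F')^\sharp\cong\dd(F''),\quad\text{where $\varphi(F'')$ is the annihilator of $F'$.}
\end{equation}

\emph{Step 3: parity.}
By \eqref{eq:perp} and Lemma \ref{lem:witt}, it suffices to show that $F$ is even. Write $M(F')$ for the third component of $\dd(F')$. There is a triangle $M(0)\to M(F)\to F$, and \eqref{eq:perp} gives $M(F)\cong D\cone(P\to M(0))[-1]$.

Let $L=L(\lambda)\otimes DL(\lambda)$, so that $DL\cong L$. Taking alternating sums of multiplicities in cohomology, we find
\[
[F:L]=[M(F):L]-[M(0):L]=[P:L]-2[M(0):L].
\]
Let $N_i$ be the summands of $N$ given by the primitive idempotents of $S$. By \eqref{eq:N},
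\[
[P:L]=-\sum_i[N_i:L(\lambda)]^2\equiv[N:L(\lambda)]\pmod 2.
\]
The summand $Ne$ contributes $[j_*W:L(\lambda)]-[j_!W:L(\lambda)]$ to $[N:L(\lambda)]$. The summand $N(1-e)$ contributes $1$ if this number is odd, and $0$ otherwise. So $[F:L]$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We still need a tight pair without odd weights. We obtain it from the inductive construction of quasihereditary algebras due to Parshall and Scott (\cite{PS}).

\begin{prop}
\label{prop:tight}
Let $B$ be a basic algebra. There is a tight pair $(C,e)$ with $eCe\cong B$ such that $C$ has $\dim B$ simple modules. If $B$ is local and $B\cong B\op$, then the pair can be chosen so that $j_*k$ and $j_!k$ have the same composition factors, with multiplicities.
\end{prop}
\begin{proof}
We use induction on $\dim B$. If $B$ is semisimple, take $C=B$ and $e=1$. Otherwise, choose a one-dimensional ideal $J\subseteq\Rad B$. As a bimodule, $J=V\otimes DU$ for simple $B/J$-modules $U$ and $V$. Let $(\bar C,e)$ be a tight pair for $B/J$, and put
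\[
X=j_*V,\qquad X'=D(j_!U).
\]
These are torsionfree left and right $\bar C$-modules. By Lemma \ref{lem:saturated}, the restriction map
\begin{equation}
\label{eq:HH}
\HH^i(\bar C,X\otimes X')=\Ext^i_{\bar C}(j_!U,j_*V)\longrightarrow\Ext^i_{B/J}(U,V)=\HH^i(B/J,J)
\end{equation}
is bijective for $i\leq 2$. So there is a square-zero extension $C'$ of $\bar C$ by $X\otimes X'$ such that $eC'e\cong B$ for a lift of $e$. Define
\[
C=\begin{pmatrix}C'&X\\X'&k\end{pmatrix},
\]
where $X\otimes X'\to C'$ is the inclusion and $X'\otimes X\to k$ is zero.

Let $f$ be the new diagonal idempotent. Then $CfC\cong Cf\otimes fC$ is a heredity ideal with quotient $\bar C$. So $C$ is quasihereditary with one new weight, which is maximal. The new left and right standard modules $Cf$ and $fC$ have nonzero radicals $X$ and $X'$, and so they are torsionfree. The other standard modules are those of $\bar C$. Hence $(C,e)$ is tight.

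Now let $B$ be local, with an anti-automorphism $\alpha$. We show inductively that $C$ can be chosen so that $\alpha$ extends to an anti-automorphism of $C$ which fixes $e$ and induces the identity on $C/\Rad C$. Take $J$ to be spanned by an eigenvector of $\alpha$ in the bimodule socle of $B$, and suppose that $\alpha$ has been extended to $\bar C$.

The modules $X$ and $X'$ are both coinduced from $k$. So there are linear bijections $\sigma:X\to X'$ and $\sigma':X'\to X$ with $\sigma(cx)=\sigma(x)\alpha(c)$ and $\sigma'(x'c)=\alpha(c)\sigma'(x')$. Rescale them so that the map $x\otimes x'\mapsto\sigma'(x')\otimes\sigma(x)$ agrees with $\alpha$ on $J$. By \eqref{eq:HH} for $i=2$, this map and the anti-automorphism of $\bar C$ preserve the class of $C'$. Hence they are induced by an anti-automorphism of $C'$. After conjugating by an element of $1+X\otimes X'$, we may assume that it fixes $e$.

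The restriction of this anti-automorphism to $B$ differs from $\alpha$ by a derivation $B/J\to J$. By \eqref{eq:HH} for $i=1$, this derivation lifts to a derivation $\bar C\to X\otimes X'$ vanishing on $e$, which we use to correct the difference. Together with $\sigma$ and $\sigma'$ we obtain the required anti-automorphism of $C$.

The duality $D$, twisted by this anti-automorphism, fixes every simple $C$-module and takes $j_!k$ to $j_*k$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that we have an ideal $I$, and a tight pair for $\Ab$ as in Proposition \ref{prop:tight}, with no odd weights. Then Theorem \ref{thm:selfdual} and Proposition \ref{prop:qh} show that $R=\End_A(eR)\op$ is a Ringel selfdual quasihereditary cover of $A$. It has $2\dim\Ab+\dim W=\dim A$ simple modules.

Under condition (1), Lemma \ref{lem:middle} gives $W=0$, so there are no odd weights.

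Assume condition (2), and let $\alpha$ be an anti-automorphism of $A$. If $\dim A$ is even, then (1) holds. So let $\dim A$ be odd. Choose $I$ maximal among the $\alpha$-stable ideals of square zero, and put $W=I^\perp/I$. The map $\alpha$ is compatible with taking annihilators of ideals, so every $\alpha$-stable subbimodule of $W$ is nondegenerate. Applying this to the socle, we see that $W$ is semisimple. Thus every subspace of $W$ is a subbimodule.

The symmetrising forms $t\circ\alpha$ and $t$ differ by a central unit. So $\alpha$ multiplies the form on $W$ by a scalar $c$. Every $\alpha$-stable subspace has an $\alpha$-stable orthogonal complement, so $\alpha$ is diagonalisable on $W$. No eigenvector is isotropic. Hence the eigenspaces are lines and every eigenvalue has square $c$, which gives $\dim W\leq 2$. As $\dim W$ is odd, it equals $1$. In particular, $I$ is maximal among all ideals of square zero.

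The local algebra $\Ab$ inherits an anti-automorphism, and $W\cong k$. By the last part of Proposition \ref{prop:tight}, there is a tight pair for $\Ab$ without odd weights.
\end{proof}

\section{Arbitrary symmetric algebras}
\label{sec:B}

Odd weights do not prevent the construction of a Ringel selfdual algebra. Each of them only contributes one additional simple module, which is annihilated by $e$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
As before, we may assume that $A$ is basic and has no simple block. Choose a maximal ideal of square zero $I$, and a tight pair for $A/I^\perp$ by Proposition \ref{prop:tight}. Theorem \ref{thm:selfdual} gives an admissible datum $\dd$ with $\dd\cong\dd^\sharp$. Parts (1) and (3) of Proposition \ref{prop:qh} provide the algebra $R$, the module $Re$ and the selfduality.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:A} produces a Ringel selfdual cover whenever $A/I^\perp$ has a tight pair without odd weights, for some maximal ideal $I$ of square zero. For instance, if $A/I^\perp$ is itself quasihereditary, then one may take $C=A/I^\perp$ and $e=1$. The presence of odd weights obstructs our construction, but we have not shown that it obstructs every construction. Whether every symmetric algebra has a Ringel selfdual quasihereditary cover remains open.
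\end{rem}

\end{document}
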